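\documentclass[reqno]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}

\theoremstyle{definition}
\newtheorem{cons}[theo]{Construction}
\newtheorem{defi}[theo]{Definition}
\newtheorem{notation}[theo]{Notation}
\newtheorem{rem}[theo]{Remark}

\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Ii}{\mathcal{I}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Sph}{\mathbb{S}}
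\newcommand{\Fin}{\mathbb{F}}
\newcommand{\FinG}{\mathbb{F}_G}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSp}{\underline{\Sp}_{G}^{\otimes}}
\newcommand{\PSpQ}{\underline{\Sp}_{G,\QQ}^{\otimes}}
\newcommand{\PFin}{\underline{\Fin}_G}
\newcommand{\PI}{\underline{\Ii}}
\newcommand{\SpanI}{\Span_{\mathrm{all},\Ii}(\FinG)}
\newcommand{\Orbs}[1]{(\Oo_{G/#1})^{\simeq}}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\NAlg}{NAlg}
\DeclareMathOperator{\Env}{Env}
\DeclareMathOperator{\Ar}{Ar}
\DeclareMathOperator{\Un}{Un}
\DeclareMathOperator{\id}{id}

\title{A SHORT PROOF OF THE CLASSIFICATION OF NORMED ALGEBRAS IN RATIONAL $G$-SPECTRA}
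\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a finite group $G$ and an indexing system $\Ii$, the $\Ii$-normed algebras in rational $G$-spectra are equivalent to diagrams of rational commutative ring spectra, indexed by the orbits of $G$ and the maps between them that lie in $\Ii$. This theorem is due to Tigilauri and, independently, to Balderrama, Davies, and Linskens. We give a shorter proof, in which no model for the norms is constructed. The Yoneda Lemma reduces the theorem to a form of the additive splitting of rational $G$-spectra, and we prove this splitting directly.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Equivariant cohomology theories for a finite group $G$ become algebraic over the rational numbers. By Greenlees and May \cite[Appendix A]{GM}, a rational $G$-spectrum is determined by its geometric fixed points $\Phi^H$ together with their Weyl group actions. Glasman \cite{Gla} and Wimmer \cite{Wim} express this as an equivalence of $\infty$-categories
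\begin{equation}\tag{i}\label{EqSplitting}
    \Sp_{G,\QQ}\simeq \Fun(\Oo_G^{\simeq},\Sp_{\QQ}),
\end{equation}
where $\Oo_G^{\simeq}$ is the groupoid of $G$-orbits.

Multiplicative structures carry more information. A commutative ring $G$-spectrum $A$ may be equipped with maps $\mathrm{N}_K^H A\to A$ out of the norms of Hill, Hopkins, and Ravenel \cite{HHR}, and the indexing systems of Blumberg and Hill \cite{BlH15} record which of these maps are present. Each such map induces a ring map $\Phi^K A\to \Phi^H A$. Wimmer \cite{Wim} proved that when all norms are present, the resulting diagram on the orbit category is a complete rational invariant, and predicted the analogous statement for every indexing system.

\subsection{Parametrized homotopy theory}

Following Bachmann and Hoyois \cite{BH}, restrictions, smash products, and norms are organized by a single functor on spans of finite $G$-sets. Its rational version is
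\[
    \PSpQ\colon \Span(\FinG)\to \Cat,\qquad G/H\mapsto \Sp_{H,\QQ}.
\]
For an indexing system $\Ii\subseteq\FinG$, an $\Ii$-normed algebra is a section of the associated fibration over the spans whose forward leg lies in $\Ii$, which is cocartesian on backward maps. For $\Ii=\FinG$, Lenz, Linskens, and P\"utzst\"uck \cite{LLP} showed that this notion agrees with that of a strictly commutative ring $G$-spectrum.

\subsection{Main results}

Let $\Oo_{G,\Ii}$ be the full subcategory of $\Ii$ on the orbits. The purpose of this paper is to give a simpler proof of the following theorem of Tigilauri \cite[Theorem A]{Tig}, obtained independently by Balderrama, Davies, and Linskens \cite[Theorem 6.7]{BDL}.

\begin{introthm}[Theorem \ref{MainTh}]\label{IntroA}
For every finite group $G$ and every indexing system $\Ii$, geometric fixed points and the norm maps between them define an equivalence of $\infty$-categories
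\[
    \NAlg_{\Ii}(\PSpQ)\simeq \Fun(\Oo_{G,\Ii},\CAlg(\Sp_{\QQ})).
\]
\end{introthm}

We deduce it from a universal property, which is a reformulation of \cite[Theorem B]{Tig}.

\begin{introthm}[Theorem \ref{UnivProp}]\label{IntroB}
Let $\Ee$ be a $G$-symmetric monoidal $G$-$\infty$-category. Evaluation at $G/G$, followed by $\Phi^G$, is an equivalence from $G$-symmetric monoidal functors $\Ee\to\PSpQ$ to symmetric monoidal functors $\Ee(G/G)\to\Sp_{\QQ}$.
\end{introthm}

Two observations make the proof short. First, it suffices to prove Theorem \ref{IntroB} for corepresentable $\Ee$, where it says that a certain functor of the form (\ref{EqSplitting}) is an equivalence. This functor need not be compared with any earlier construction: it is enough to know its components and its values on orbits. Second, normed algebras are corepresented by an envelope $\PI$, whose value at $G/G$ is the category $\Ii$ itself under disjoint union. Theorem \ref{IntroA} is then the composite
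\[
    \NAlg_{\Ii}(\PSpQ)\simeq \Nat(\PI,\PSpQ)\simeq \Fun^{\otimes}(\Ii,\Sp_{\QQ})\simeq \Fun(\Oo_{G,\Ii},\CAlg(\Sp_{\QQ})).
\]

Both earlier proofs construct a model for $\PSpQ$ and a norm-compatible comparison functor, and then compute the normed algebras in the model. In \cite{Tig}, the comparison is matched with Glasman's functor, using parametrized presentability, the universal property of the $G$-$\infty$-category of $G$-spectra, and a series of Beck--Chevalley conditions. The algebras are then computed through an adjunction between operads and $G$-operads. The method of \cite{BDL}, which also treats global spectra, starts from Yuan's extended functoriality of equivariant spectra \cite{Yuan} to make the functors $\Phi^H$ coherent as $H$ varies. It continues with base change theorems for Kan extensions along span categories, and with a recognition theorem for cocartesian operads. The present proof needs none of these steps, and it does not assume (\ref{EqSplitting}).

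Several ideas are taken from these papers. That the one symmetric monoidal functor $\Phi^G$ should determine the whole comparison is due to \cite[Section 4]{Tig}. Envelopes are used in both, and \cite[Section 4]{BDL} combines the same two general results, \cite[Proposition 2.2.4]{BHS} and \cite[Theorem 2.4.3.18]{HA}, that we use. Splitting by idempotents of the Burnside ring is classical, see \cite[Appendix A]{GM}. Our contribution is the shorter route between these ingredients.

\subsection{Outline}

Section \ref{Section2} contains the definitions and states the results that we quote. In Section \ref{Section3} we prove the additive splitting. We deduce Theorem \ref{IntroB} in Section \ref{Section4}, and Theorem \ref{IntroA} in Section \ref{Section5}.

\subsection{Notation and conventions}

From now on, category means $\infty$-category, and $\Cat$ is the category of large categories. We write $\Map$ for mapping spaces, $\map$ for mapping spectra, and $\Cc^{\simeq}$ for the maximal subgroupoid of $\Cc$. The categories of finite sets, finite $G$-sets, and transitive $G$-sets are $\Fin$, $\FinG$, and $\Oo_G$, and $*=G/G$. For a finite $G$-set $X$, we write $\Orbs{X}$ for the groupoid of orbits equipped with a map to $X$.

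\section{Preliminaries}\label{Section2}

\subsection{Span categories and normed algebras}

The $(2,1)$-category $\Span(\FinG)$ has the finite $G$-sets as objects and the spans $X\xleftarrow{b}Z\xrightarrow{f}Y$ as morphisms. A span is \emph{backward} if $f$ is invertible and \emph{forward} if $b$ is invertible. These two classes form a factorization system, see \cite[Section 4]{HHLN}.

\begin{defi}
A \emph{$G$-symmetric monoidal $G$-category} is a functor $\Cc\colon\Span(\FinG)\to\Cat$ that preserves finite products. We write $f_{\otimes}b^*$ for its value on the span above.
\end{defi}

For functors $\Ee,\Cc\colon\Bb\to\Cat$, the category $\Nat(\Ee,\Cc)$ of natural transformations is characterized by $\Map(\Kk,\Nat(\Ee,\Cc))\simeq\Map(\Kk\times\Ee,\Cc)$. Equivalently, it consists of the functors $\Un(\Ee)\to\Un(\Cc)$ over $\Bb$, between the cocartesian unstraightenings, that preserve cocartesian edges. For the trivial group the definition above gives symmetric monoidal categories, and $\Nat$ is the category $\Fun^{\otimes}$ of symmetric monoidal functors \cite[Proposition C.1]{BH}.

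\begin{notation}\label{NotationN}
Let $l\colon\Span(\Fin)\to\Span(\FinG)$ equip a set with the trivial action. For a $G$-symmetric monoidal $G$-category $\Cc$, the restriction $l^*\Cc$ is a symmetric monoidal structure on $\Cc(*)$. For a map $u\colon U\to X$, we let
\[
    N_u\colon\Cc(X)\to\Cc(*)
\]
be the functor induced by the span $X\xleftarrow{u}U\to *$. Every span from $X$ to $*$ has this form.
\end{notation}

\begin{defi}[{\cite{BlH18}, \cite{CHLL}}]
An \emph{indexing system} is a wide subcategory $\Ii\subseteq\FinG$ that is stable under pullback and has finite coproducts, created in $\FinG$. Let $\SpanI$ be the wide subcategory of spans whose forward leg lies in $\Ii$. The category $\NAlg_{\Ii}(\Cc)$ of \emph{$\Ii$-normed algebras} in $\Cc$ consists of the functors $\SpanI\to\Un(\Cc)$ over $\Span(\FinG)$ that take backward maps to cocartesian edges.
\end{defi}

\subsection{Envelopes and cocartesian structures}

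We use two general results. Neither involves groups or spectra.

\begin{theo}[{\cite[Propositions 2.2.2 and 2.2.4]{BHS}}]\label{Envelope}
Let $\Bb$ have a factorization system $(\Bb_L,\Bb_R)$, and let $\Ar_R(\Bb)$ be the full subcategory of the arrow category on the maps in $\Bb_R$. Suppose that $\Pp\to\Bb$ has cocartesian lifts of the maps in $\Bb_L$, and form $\Env(\Pp)=\Pp\times_{\Bb}\Ar_R(\Bb)$ using the source functor.
\begin{enumerate}
    \item The target functor $\Env(\Pp)\to\Bb$ is a cocartesian fibration. An edge is cocartesian if and only if its image in $\Pp$ is a cocartesian lift of a map in $\Bb_L$.
    \item Let $\Uu\to\Bb$ be a cocartesian fibration. Restriction to identity arrows is an equivalence from functors $\Env(\Pp)\to\Uu$ over $\Bb$ that preserve cocartesian edges to functors $\Pp\to\Uu$ over $\Bb$ that preserve cocartesian lifts of $\Bb_L$.
\end{enumerate}
\end{theo}

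A symmetric monoidal category is \emph{cocartesian} if its unit is initial and the resulting maps $a\to a\otimes b\leftarrow b$ always form a coproduct diagram \cite[Definition 2.4.0.1]{HA}.

\begin{prop}[Lurie]\label{Cocartesian}
Let $\Aa$ and $\Dd$ be symmetric monoidal categories, with $\Aa$ cocartesian. Then $\Fun^{\otimes}(\Aa,\Dd)$ is equivalent, over $\Fun(\Aa,\Dd)$, to the category of functors $\Aa\to\CAlg(\Dd)$ that preserve finite coproducts.
\end{prop}

\begin{proof}
By \cite[Theorem 2.4.3.18]{HA}, lax symmetric monoidal functors $F\colon\Aa\to\Dd$ are the same as functors $\Aa\to\CAlg(\Dd)$. Finite coproducts in $\CAlg(\Dd)$ are tensor products \cite[Proposition 3.2.4.7]{HA}. The structure maps $\mathbf{1}\to F(\emptyset)$ and $F(a)\otimes F(b)\to F(a\amalg b)$ are the comparison maps for these coproducts.
\end{proof}

\subsection{\texorpdfstring{$G$}{G}-spectra}

Let $\PFin$ be the $G$-symmetric monoidal $G$-category $X\mapsto(\FinG)_{/X}$, in which $b^*$ is pullback and $f_{\otimes}$ is the right adjoint of $f^*$. Write $\Sph_{\QQ}$ for the rational sphere. We need the following standard facts about equivariant spectra.

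\begin{enumerate}[(S1)]
    \item There is a $G$-symmetric monoidal $G$-category $\PSp$ with $\PSp(G/H)=\Sp_H$. Backward maps act by restriction, fold maps by the smash product, and the projection $G/K\to G/H$ by the norm $\mathrm{N}_K^H$. Suspension spectra define a natural transformation $\Sigma^{\infty}_+\colon\PFin\to\PSp$. See \cite[Section 9.2]{BH} and \cite[Section 5.5]{CHLL}.

    \item For $K\leq H$, the functors $\Phi^K\colon\Sp_H\to\Sp$ are symmetric monoidal, preserve colimits, satisfy $\Phi^K\Sigma^{\infty}_+\simeq\Sigma^{\infty}_+(-)^K$, and are jointly conservative. If $\Phi^J E=0$ for all proper subgroups $J<K$, then the natural map $E^K\to\Phi^K E$ is an equivalence, by the isotropy separation sequence. See \cite[Section 2.5]{HHR}.

    \item There is a natural equivalence $\Phi^G\mathrm{N}_K^G\simeq\Phi^K$, see \cite[Proposition B.209]{HHR}. In Notation \ref{NotationN}, this says that $\Phi^G N_u\simeq\Phi^K\colon\Sp_H\to\Sp$ for the projection $u\colon G/K\to G/H$.

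    \item The ring $\pi_0^H\Sph$ is the Burnside ring of $H$, and $\Phi^J$ sends the class of a finite $H$-set $T$ to $|T^J|$, see \cite[Chapter V]{LMS}. The matrix $(|(H/K)^J|)$, indexed by conjugacy classes, is triangular, and its diagonal entries divide $|H|$. Hence for each $K\leq H$ there is an idempotent $e_K\in\pi_0^H\Sph_{\QQ}$ such that $\Phi^J(e_K)$ is $1$ if $J$ is conjugate to $K$ in $H$, and $0$ otherwise.
\end{enumerate}

\subsection{Rational \texorpdfstring{$G$}{G}-spectra}

The functor $L_{\QQ}=-\otimes\Sph_{\QQ}\colon\Sp_H\to\Sp_{H,\QQ}$ is the localization at the rational equivalences. It commutes with geometric fixed points, since these preserve colimits. A map in $\PSp(X)$ is a rational equivalence if it is one over each orbit of $X$.

\begin{lem}\label{NormsRational}
For every span $s$, the functor $\PSp(s)$ preserves rational equivalences.
\end{lem}

\begin{proof}
By (S2) and (S3), a map $\alpha$ in $\PSp(X)$ is a rational equivalence if and only if $\Phi^G N_u(\alpha)$ is one for every $u\colon U\to X$ with $U$ an orbit. We may equally allow all finite $G$-sets $U$, because $\Phi^G N_u$ is the tensor product of the corresponding functors for the orbits of $U$. This condition is preserved by $\PSp(s)$, since each composite $N_v\circ\PSp(s)$ is again of the form $N_u$.
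\end{proof}

\begin{defi}
We let $\PSpQ$ be the levelwise localization of $\PSp$ at the rational equivalences. It comes with a natural transformation $L_{\QQ}\colon\PSp\to\PSpQ$, and $\Phi^G$ descends to a symmetric monoidal functor $\Phi^G\colon l^*\PSpQ\to\Sp_{\QQ}$.
\end{defi}

\section{The additive splitting of rational \texorpdfstring{$G$}{G}-spectra}\label{Section3}

In this section we prove the form of (\ref{EqSplitting}) that the Yoneda Lemma will produce in Section \ref{Section4}. The Weyl group actions come from automorphisms of spans.

\begin{cons}\label{ConsPhi}
Let $X$ be a finite $G$-set. The space $\Map_{\Span(\FinG)}(X,*)$ is the groupoid of finite $G$-sets over $X$, so it contains $\Orbs{X}$. Consider the composite
\[
    \Orbs{X}\times\PSpQ(X)\longrightarrow\Map_{\Span(\FinG)}(X,*)\times\PSpQ(X)\longrightarrow\PSpQ(*)\xrightarrow{\ \Phi^G\ }\Sp_{\QQ},
\]
whose middle arrow is the action of $\PSpQ$ on morphisms. We denote its adjoint by
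\[
    \phi_X\colon\PSpQ(X)\to\Fun(\Orbs{X},\Sp_{\QQ}),\qquad \phi_X(E)(u)=\Phi^G N_u E.
\]
\end{cons}

The components of $\phi_X$ are known from (S3). The next lemma is all that we need to know about the Weyl group actions. For a finite set $S$, write $\Sph_{\QQ}[S]=L_{\QQ}\Sigma^{\infty}_+S$.

\begin{lem}\label{PhiOnSets}
For a finite $G$-set $T$ over $X$, the diagram $\phi_X(L_{\QQ}\Sigma^{\infty}_+T)$ is
\[
    U\mapsto\Sph_{\QQ}[\Hom_X(U,T)],
\]
where $\Hom_X$ denotes $G$-maps over $X$, and an isomorphism $w$ acts by precomposition with $w^{-1}$.
\end{lem}

\begin{proof}
The natural transformation $L_{\QQ}\Sigma^{\infty}_+\colon\PFin\to\PSpQ$ commutes with the actions of the two functors on morphisms. By (S2), the diagram is therefore $u\mapsto\Sph_{\QQ}[(N_uT)^G]$, with $N_u$ now formed in $\PFin$. There $N_uT$ is the set of all maps of sets $U\to T$ over $X$. The group $G$ acts on it by conjugation, and isomorphisms of $U$ act by reindexing. Its $G$-fixed points are the equivariant maps.
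\end{proof}

\begin{prop}\label{Splitting}
The functor $\phi_X$ is an equivalence for every finite $G$-set $X$.
\end{prop}

\begin{proof}
For $X=\coprod_iX_i$, the functor $\phi_X$ is the product of the $\phi_{X_i}$, so we may assume $X=G/H$. Identify orbits over $G/H$ with $H$-orbits. By (S3), we are then considering a functor
\[
    \phi\colon\Sp_{H,\QQ}\to\Fun(\Oo_H^{\simeq},\Sp_{\QQ}),\qquad\phi(E)(H/K)\simeq\Phi^K E.
\]
In particular, $\phi$ preserves colimits. Let $K$ run through representatives of the conjugacy classes of subgroups of $H$. Put $W=\Aut(H/K)$, and let $P_K=e_K\cdot L_{\QQ}\Sigma^{\infty}_+H/K$ be the summand cut out by the idempotent of (S4).

\emph{The $P_K$ are compact generators.} Let $E$ be a rational $H$-spectrum. The spectrum $\Phi^J(e_KE)$ is $\Phi^JE$ if $J$ is conjugate to $K$, and zero otherwise. In particular it vanishes for all proper subgroups $J<K$. So (S2) gives natural equivalences
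\begin{equation}\label{EqCorep}
    \map(P_K,E)\simeq(e_KE)^K\simeq\Phi^K(e_KE)\simeq\Phi^KE\simeq\phi(E)(H/K).
\end{equation}
These functors of $E$ preserve colimits and are jointly conservative, which proves the claim.

\emph{The $\phi(P_K)$ are compact generators.} The diagram $\phi(P_K)$ vanishes away from the component of $H/K$. On that component, the inclusion of the summand $P_K$ identifies it with $\phi(L_{\QQ}\Sigma^{\infty}_+H/K)$. By Lemma \ref{PhiOnSets}, this is $\Sph_{\QQ}[W]$ with $W$ acting by translation. Thus $\phi(P_K)$ is the left Kan extension of $\Sph_{\QQ}$ along $\{H/K\}\to\Oo_H^{\simeq}$, and for every diagram $D$ we have
\begin{equation}\label{EqFree}
    \map(\phi(P_K),D)\simeq D(H/K).
\end{equation}
Again these functors preserve colimits and are jointly conservative.

\emph{The functor $\phi$ is fully faithful on the generators.} By (\ref{EqCorep}) and (\ref{EqFree}), the source and the target of
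\[
    \map(P_K,P_J)\to\map(\phi(P_K),\phi(P_J))
\]
are both equivalent to $\phi(P_J)(H/K)$. For $J\neq K$ this is zero. For $J=K$ it is $\Sph_{\QQ}[W]$, so it suffices to check on $\pi_0$, where we have a map between free $\QQ$-modules of rank $|W|$. This map has a retraction. Indeed, an endomorphism of $\phi(P_K)$ acts on $\pi_0\phi(P_K)(H/K)\cong\pi_0\map(P_K,P_K)$, and we evaluate this action on $\id_{P_K}$. By naturality of (\ref{EqCorep}), the endomorphism $\phi(f)$ is sent to $f$. Since the ranks agree, the map is bijective.

Finally, $\phi$ preserves colimits and takes compact generators fully faithfully to compact generators. The map $\map(E,E')\to\map(\phi E,\phi E')$ is therefore an equivalence for $E=P_K$ and all $E'$, and then for all $E$, by closure under colimits and shifts. The essential image is closed under colimits and shifts and contains the generators, so $\phi$ is an equivalence.
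\end{proof}

\section{A universal property of rational \texorpdfstring{$G$}{G}-spectra}\label{Section4}

We now pass from the additive statement to a statement about norms. It is convenient to allow sources that do not preserve products, so that their colimits are computed levelwise.

\begin{theo}\label{UnivProp}
For every functor $\Ee\colon\Span(\FinG)\to\Cat$, the composite
\[
    \Nat(\Ee,\PSpQ)\xrightarrow{\ l^*\ }\Nat(l^*\Ee,l^*\PSpQ)\xrightarrow{\ \Phi^G\circ-\ }\Nat(l^*\Ee,\Sp_{\QQ})
\]
is an equivalence, where $\Sp_{\QQ}$ is regarded as a functor on $\Span(\Fin)$ through the smash product.
\end{theo}

\begin{proof}
As functors of $\Ee$, both the source and the target turn colimits into limits, and turn $\Kk\times-$ into $\Fun(\Kk,-)$. Every $\Ee$ is a colimit of functors of the form $\Kk\times\Map(X,-)$, namely the coend $\int^X\Ee(X)\times\Map(X,-)$. We may therefore assume that $\Ee=\Map(X,-)$.

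By the Yoneda Lemma, the source is then $\PSpQ(X)$, with an object $E$ corresponding to the transformation $s\mapsto\PSpQ(s)(E)$. The symmetric monoidal category $l^*\Ee$ is the groupoid of finite $G$-sets over $X$ under disjoint union. Decomposition into orbits identifies it with
\[
    \coprod_{n\geq0}\bigl(\Orbs{X}\bigr)^{n}_{h\Sigma_n},
\]
the free symmetric monoidal category on $\Orbs{X}$. Restriction to orbits thus identifies the target with $\Fun(\Orbs{X},\Sp_{\QQ})$. Under these identifications, the composite is the functor $\phi_X$ of Construction \ref{ConsPhi}. It is an equivalence by Proposition \ref{Splitting}.
\end{proof}

\section{Normed algebras in rational \texorpdfstring{$G$}{G}-spectra}\label{Section5}

It remains to apply Theorem \ref{UnivProp} to the functor that corepresents normed algebras.

\begin{lem}\label{Corepresent}
For every indexing system $\Ii$, there is a functor $\PI\colon\Span(\FinG)\to\Cat$ with the following properties.
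\begin{enumerate}
    \item $\NAlg_{\Ii}(\Cc)\simeq\Nat(\PI,\Cc)$ for every $G$-symmetric monoidal $G$-category $\Cc$.
    \item $l^*\PI$ is a cocartesian symmetric monoidal category with underlying category $\Ii$.
\end{enumerate}
\end{lem}

\begin{proof}
Precomposition with a backward map does not change the forward leg of a span. Hence the backward maps of $\SpanI$ are cocartesian for the inclusion into $\Span(\FinG)$. We apply Theorem \ref{Envelope} to this inclusion and to the factorization system of backward and forward maps. Let $\PI$ be the straightening of $\Env(\SpanI)$. Then (1) is Theorem \ref{Envelope}(2).

An object of $\PI(X)$ is an arbitrary map $y\colon Y\to X$ of finite $G$-sets. A morphism from $y$ to $y'$ is a span $Y\leftarrow Z\to Y'$ in $\SpanI$, together with an isomorphism between its composite with $y'$ and the forward map $y$. This isomorphism identifies $Z$ with $Y$. So the morphisms are the maps $Y\to Y'$ over $X$ that lie in $\Ii$, and in particular $\PI(*)=\Ii$. By Theorem \ref{Envelope}(1), a span $s$ acts by taking $y$ to the forward part of $s\circ y$. That is, backward maps act by pullback and forward maps by postcomposition.

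Let $S$ be a finite set with trivial action. A map of $G$-sets over $S$ lies in $\Ii$ if and only if all of its fibers do, because $\Ii$ is closed under pullbacks and coproducts. Hence $\PI(S)\simeq\Ii^S$, and $l^*\PI$ is a symmetric monoidal category. Its unit is $\emptyset$. Its tensor product is postcomposition with $*\amalg*\to*$, which is disjoint union. By the definition of an indexing system, these are the initial object and the coproduct of $\Ii$. This proves (2).
\end{proof}

\begin{theo}\label{MainTh}
For every indexing system $\Ii$, there is an equivalence
\[
    \NAlg_{\Ii}(\PSpQ)\simeq\Fun(\Oo_{G,\Ii},\CAlg(\Sp_{\QQ})).
\]
It takes a normed algebra $A$ to a diagram with value $\Phi^HA(*)$ at $G/H$, in which a projection $f\colon G/K\to G/H$ in $\Ii$ acts by $\Phi^H$ of the norm map $f_{\otimes}A(G/K)\to A(G/H)$.
\end{theo}

\begin{proof}
By Lemma \ref{Corepresent} and Theorem \ref{UnivProp}, we have
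\[
    \NAlg_{\Ii}(\PSpQ)\simeq\Nat(\PI,\PSpQ)\simeq\Fun^{\otimes}(\Ii,\Sp_{\QQ}).
\]
By Proposition \ref{Cocartesian}, this is the category of functors $\Ii\to\CAlg(\Sp_{\QQ})$ that preserve finite coproducts.

Every object of $\Ii$ is a coproduct of orbits. A map $U\to Y$ out of an orbit lands in a unique orbit $V\subseteq Y$. It lies in $\Ii$ if and only if $U\to V$ does, since $\Ii$ is stable under pullback and contains the coproduct inclusions. Thus $\Ii$ is the free finite coproduct completion of $\Oo_{G,\Ii}$, and restriction to $\Oo_{G,\Ii}$ gives the equivalence.

For the last statement, note that the edge from $\id_Y$ to $y\colon Y\to X$ in the envelope is cocartesian. So the transformation $\PI\to\PSpQ$ associated with $A$ takes $y$ to $y_{\otimes}A(Y)$. It takes a morphism $f\colon y\to y'$ to $y'_{\otimes}$ of the norm map $f_{\otimes}A(Y)\to A(Y')$. For $X=*$ and $Y=G/H$, applying $\Phi^G$ gives $\Phi^G\mathrm{N}_H^GA(G/H)\simeq\Phi^HA(*)$ by (S3), and likewise on morphisms.
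\end{proof}

\begin{rem}
As in \cite{Tig} and \cite{BDL}, it is enough to invert the order of $G$. The proof applies unchanged to any subring $R\subseteq\QQ$ containing $1/|G|$. The matrix in (S4) is invertible over $R$. In the proof of Proposition \ref{Splitting}, a split injection between free $R$-modules of the same finite rank is bijective, and a map between finite sums of copies of $\Sph_R$ is an equivalence once it is bijective on $\pi_0$.
\end{rem}

\end{document}
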